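\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand\cc{\mathbb{C}}
\newcommand\pp{\mathbb{P}}
\newcommand\zz{\mathbb{Z}}
\newcommand\sO{\mathcal{O}}
\newcommand\sX{\mathcal{X}}
\newcommand\sE{\mathcal{E}}
\newcommand\sF{\mathcal{F}}
\newcommand\sH{\mathcal{H}}
\newcommand\sL{\mathcal{L}}
\newcommand\sN{\mathcal{N}}
\newcommand\sW{\mathcal{W}}
\newcommand\db{\bar\partial}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}
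\DeclareMathOperator{\id}{id}

\title{Cohomology jumps and stable bundles on Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when the direct sum of two stable vector bundles of the same slope on a Calabi--Yau threefold is a limit of stable bundles. We prove, with no assumption on obstructions, that a sum of two rigid bundles is such a limit whenever $\Ext^1$ between them drops under a deformation of the threefold. If one of the two extension groups vanishes on the general deformation, this gives a necessary and sufficient condition, together with a lower bound for the number of stable bundles that appear. We also treat summands that are not rigid.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Calabi--Yau threefold, that is, a smooth connected complex projective threefold with trivial canonical bundle and $H^1(X,\sO_X)=0$. Fix a K\"ahler class $\omega$, and let $E$ and $F$ be non-isomorphic $\omega$-stable vector bundles of the same slope. It is a basic problem to decide whether $E\oplus F$ can be deformed to a stable bundle. Witten \cite{wi} raised it for $\sO_X\oplus T_X$, and that case was studied by Huybrechts \cite{h}, Li--Yau \cite{ly} and Wu--Yau \cite{wy}.

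A necessary condition is that $\Ext^1(E,F)$ and $\Ext^1(F,E)$ are both nonzero. Huybrechts \cite[Corollary B.3]{h} proved that it is sufficient when $E\oplus F$ is unobstructed. On a Calabi--Yau threefold this hypothesis is hard to verify. The obstruction space is dual to the space of first order deformations, so it never vanishes when the criterion is needed (see \cite{ac}), and obstructed bundles exist \cite{t}. Buchdahl and Schumacher \cite{bs} determined which points of the Kuranishi space of a polystable bundle are stable, which leaves the question of whether there are any. More recently, Bottini and Carini \cite{bc} studied sums of copies of one sheaf by means of the Yoneda product.

In this paper we give a criterion that involves only dimensions of cohomology groups. For this we let the threefold move. Let $\sX\to S$ be a smooth proper family over a polydisc, with $X_0=X$. Since $H^2(X,\sO_X)=0$, the class $\omega$ is K\"ahler on the nearby fibres $X_s$. Let $\sE$ and $\sF$ be vector bundles on $\sX$ extending $E$ and $F$, and put
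$$
p(s)=\dim\Ext^1(E_s,F_s),\qquad q(s)=\dim\Ext^1(F_s,E_s).
$$
These functions are upper semicontinuous, and $p(s)-q(s)$ is constant near $0$. We say that \emph{the extensions jump at $0$} if $p(s)$ is not constant on any neighbourhood of $0$. Such jumps already occur for line bundles, and Anderson, Gray, Lukas and Ovrut have computed many examples \cite{aglo1}, \cite{aglo2}.

A sequence of bundles $V_n$ on fibres $X_{s_n}$ \emph{converges} to a bundle $V$ on $X$ if $s_n\to0$ and, after the underlying smooth bundles are identified, the $V_n$ are defined by connections that converge in $C^\infty$ to a connection defining $V$. We call $E$ \emph{rigid} if $\Ext^1(E,E)=0$. Then $\Ext^2(E,E)=0$ too, so $E$ extends to every small deformation of $X$. All line bundles on $X$ are rigid.

\begin{theorem}\label{thm1}
Suppose that the extensions jump at $0$. Then at least one of the following holds.
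\begin{enumerate}
\item $E\oplus F$ is a limit of stable bundles on the fibres of $\sX$.
\item There are bundles $E'_n$ and $F'_n$ on fibres $X_{s_n}$, converging to $E$ and $F$, such that $E_n'\oplus F_n'\not\cong E_{s_n}\oplus F_{s_n}$, while $\Ext^1(E'_n,F'_n)$ and $\Ext^1(F'_n,E'_n)$ are both nonzero.
\end{enumerate}
If $E$ and $F$ are rigid, then (1) holds.
\end{theorem}

The jump may have any size, and the family may meet the jump locus with any multiplicity. The theorem solves the problem for rigid bundles whose extensions, in at least one direction, exist only at special complex structures.

\begin{cor}\label{criterion}
Suppose that $E$ and $F$ are rigid, and that $p(s)q(s)=0$ for general $s\in S$. Then $E\oplus F$ is a limit of stable bundles on the fibres of $\sX$ if and only if $\Ext^1(E,F)\neq0$ and $\Ext^1(F,E)\neq0$.
\end{cor}

We can also say where the stable bundles lie and how many there are. For $p,q\geq1$, let $e(p,q)$ be the coefficient of $u^{p-1}v^{q-1}$ in
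$$
\frac{(1+u)^q(1+v)^p}{1-(u+v)^2}.
$$
For example, $e(k,k)=1,6,39,284$ for $k=1,2,3,4$. This number is the sum of the polar degrees of the Segre variety $\pp^{p-1}\times\pp^{q-1}$, also known as its generic Euclidean distance degree \cite{dhost}.

\begin{theorem}\label{thm2}
Suppose that $E$ and $F$ are rigid and that the extensions jump at $0$. Then one of the following holds.
\begin{enumerate}
\item $E\oplus F$ is a limit of pairwise non-isomorphic stable bundles on $X$ itself.
\item For all $s$ near $0$ outside a nowhere dense analytic subset, $X_s$ carries stable bundles, which converge to $E\oplus F$ as $s\to0$. If $p(s)q(s)=0$, there are at least $e(p(0),q(0))$ of them, counted with multiplicity.
\end{enumerate}
\end{theorem}

The multiplicity is a Milnor number (Definition \ref{mult}), and it equals one exactly for rigid bundles. Our results do not decide the case in which $p(s)$ and $q(s)$ are constant and nonzero. In particular they do not apply to $\sO_X\oplus T_X$, where $p$ and $q$ are Hodge numbers.

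The deformations of $E\oplus F$ are the critical points of a $\cc^*$-invariant potential. Cohomology determines the rank of its quadratic term, and we know nothing about the higher terms, which contain the obstructions. In Section 2 we show that this rank can change only when new critical points appear, whatever the higher terms are. The reason is topological and rests on A'Campo's theorem on Lefschetz numbers. In Section 3 we construct the potential in a family and relate its Hessian to the jump loci. In Section 4 we identify the stable points and prove the theorems. The last section contains examples and questions. The results are holomorphic analogues of the deformation of abelian representations of knot groups at simple roots of the Alexander polynomial \cite{fk}, \cite{hps}.

Throughout, stability means slope stability with respect to $\omega$, and $\chi$ is the topological Euler characteristic. We write $\Delta$ for a disc centred at $0\in\cc$, and $\pp(Q)$ for the space of lines in a vector space $Q$. The polydisc $S$ and all neighbourhoods of the origin are shrunk when necessary. For a function $f(s,\cdot)$ depending on a parameter we write $f_s$, and critical points are always taken with the parameter fixed.

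\section{Lefschetz numbers and critical points}

Let $g$ be a nonconstant germ of a holomorphic function at a point $m$ of a complex manifold, with $g(m)=0$. Its \emph{Lefschetz number} is the alternating sum of the traces of the monodromy on the cohomology of the Milnor fibre.

\begin{theorem}[A'Campo \cite{a}]\label{acampo}
If $dg(m)=0$, then the Lefschetz number of $g$ at $m$ is zero.
\end{theorem}

The critical point is not assumed to be isolated. L\^e \cite{le} used this theorem to show that an isolated critical point cannot split into several critical points on one level set; see also \cite{gln}. We adapt his argument to compact critical sets. For nearby and vanishing cycles we refer to \cite[Chapter 4]{d}.

\begin{prop}\label{euler}
Let $M$ be a connected complex manifold, and let $g$ be a holomorphic function on $\Delta\times M$ such that no $g_t$ is constant. Let $K_t$ be the critical set of $g_t$. Suppose that $g_t$ vanishes on $K_t$ for every $t$, and that all $K_t$ lie in one compact subset of $M$. Then $\chi(K_t)=\chi(K_0)$ for small $t$.
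\end{prop}

\begin{proof}
Take a smooth proper function $\rho:M\to[0,\infty)$. By Sard's theorem there is a number $c$, larger than the values of $\rho$ on the given compact set, that is a regular value both of $\rho$ and of its restriction to the manifold $g_0^{-1}(0)\setminus K_0$. Then $U=\{\rho\leq c\}$ is a compact manifold with boundary, and $g_0|_{\partial U}$ is a submersion along its zero set. By compactness, there is $\eta>0$ such that, after shrinking $\Delta$, each $g_t|_{\partial U}$ is a submersion wherever $|g_t|\leq\eta$. Put
$$
U_t=U\cap g_t^{-1}(0),\qquad T_t=U\cap\{|g_t|\leq\eta\},\qquad D^*=\{w\in\cc\;|\;0<|w|\leq\eta\}.
$$

The functions $g_t$ have no critical points outside their zero sets. Ehresmann's theorem therefore has two consequences. First, the map $(t,g)$ makes $\bigcup_t\{t\}\times(T_t\setminus U_t)$ a fibre bundle over $\Delta\times D^*$ with compact fibres. Hence the Lefschetz number $\Lambda$ of the monodromy of $T_t\setminus U_t\to D^*$ is independent of $t$. Second, the compact manifolds with corners $T_t$ form a trivial family over $\Delta$. The compactly supported Euler characteristic of $D^*$ is zero, so $\chi(U_t)=\chi(T_t)$, and this number is also independent of $t$. It remains to prove that
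\begin{equation}\label{trace}
\Lambda=\chi(U_t)-\chi(K_t).
\end{equation}

Consider the triangle $\cc_{U_t}\to\psi\to\phi$ of nearby and vanishing cycles of $g_t$ on $T_t$. Since $T_t$ is compact, $H^\bullet(U_t,\psi)$ is the cohomology of a fibre over $D^*$, with its monodromy. At points of $U_t\setminus K_t$, including those on $\partial U$, the map $g_t$ is locally a projection. Thus $\phi$ is supported on the compact analytic set $K_t$, where it is constructible. Its stalks are the reduced cohomology groups of the Milnor fibres. By Theorem \ref{acampo}, the alternating trace of the monodromy on the stalk is $-1$ at every point of $K_t$.

Split the cohomology sheaves of $\phi$ into generalized eigensheaves of the monodromy. For each of these, the Euler characteristic of its cohomology is the integral of its stalk dimension with respect to $\chi$. Multiplying by the eigenvalues and taking the alternating sum, we find that the alternating trace on $H^\bullet(K_t,\phi)$ is $-\chi(K_t)$. The monodromy acts trivially on $\cc_{U_t}$, and (\ref{trace}) follows.
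\end{proof}

Now let $R$, $P$, $Q$ be finite dimensional Hermitian vector spaces, with $p=\dim P$ and $q=\dim Q$. Let $\cc^*$ act on $R\oplus P\oplus Q$ by
$$
\lambda\cdot(z,x,y)=(z,\lambda x,\lambda^{-1}y).
$$
Let $f(s,z,x,y)$ be a holomorphic function near the origin that is invariant under $S^1\subset\cc^*$. Every monomial in its Taylor series has the same degree in $x$ as in $y$, so it can be written as a monomial in $s$, $z$ and the products $x_iy_j$. Choose one such expression for each monomial. By the Cauchy estimates the resulting series converges, and we obtain
\begin{equation}\label{Phi}
f(s,z,x,y)=\Phi(s,z,x\otimes y),
\end{equation}
where $\Phi(s,z,Z)$ is holomorphic for small $Z\in P\otimes Q$. We denote by $\beta(s,z)$ the part of $f$ that is bilinear in $(x,y)$. It is the differential of $\Phi$ with respect to $Z$ at $Z=0$.

Let $C\subset P\otimes Q$ be the cone of tensors of rank at most one. The map $(x,y)\mapsto x\otimes y$ is a submersion from $\{x\neq0,\,y\neq0\}$ onto $C\setminus0$, and its fibres are the orbits of $\cc^*$. Choosing $|x|=|y|$, we can lift small points of $C$ to small points of $P\oplus Q$.

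\begin{theorem}\label{bif}
Let $f$ be as above, with parameter $t\in\Delta$. Suppose that $f_t(0)=0$ and $df_t(0)=0$ for all $t$, and that the rank of $\beta(t,0)$ is not constant near $t=0$. Then there are points $(t,z,x,y)$ arbitrarily close to the origin such that $(z,x,y)$ is a critical point of $f_t$ and either
\begin{enumerate}
\item[(a)] $x\neq0$ and $y\neq0$, or
\item[(b)] $x=0$, $y=0$, $z\neq0$ and $\rk\beta(t,z)<\min(p,q)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The hypothesis implies that $p,q\geq1$, and by symmetry we may assume that $q\leq p$. For small $r>0$, consider the connected complex manifold
$$
M=\{(z,\ell,Z)\;|\;z\in R,\ \ell\in\pp(Q),\ Z\in P\otimes\ell,\ |z|<r,\ |Z|<r\}
$$
and the functions $g_t(z,\ell,Z)=\Phi(t,z,Z)$ on it.

The part $Z\neq0$ of $M$ is an open subset of $R\times(C\setminus0)$. Hence a critical point of $g_t$ with $Z\neq0$ gives a critical point of $f_t$ of type (a). Near a point with $Z=0$, choose a local generator $y(\ell)$ of $\ell$ and write $Z=x\otimes y(\ell)$. Then
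$$
g_t=f(t,z,0,0)+\beta(t,z)(x,y(\ell))+O(|x|^2).
$$
So $(z,\ell,0)$ is critical if and only if $(z,0,0)$ is a critical point of $f_t$ and $\beta(t,z)$ vanishes on $P\times\ell$. In that case $\rk\beta(t,z)<q$, and if $z\neq0$ we have a point of type (b).

Suppose that some neighbourhood of the origin contains no point of either type. After shrinking $r$ and $\Delta$, the critical set of $g_t$ is
$$
K_t=\{(0,\ell,0)\;|\;\beta(t,0)\text{ vanishes on }P\times\ell\}.
$$
These sets lie in the compact set $\{0\}\times\pp(Q)\times\{0\}$, on which every $g_t$ vanishes. No $g_t$ is constant, since $K_t\neq M$. By Proposition \ref{euler}, $\chi(K_t)$ is constant near $0$. But $K_t$ is a projective space, possibly empty, and $\chi(K_t)=q-\rk\beta(t,0)$. This contradicts the hypothesis.
\end{proof}

\begin{rmk}
Take $p=q=1$. For $f=txy$, points of type (a) occur only at $t=0$. For $f=txy+(xy)^2$, they occur only at $t\neq0$. These are models for the two cases of Theorem \ref{thm2}. For $f=(z+t)xy$ there are no points of type (a), so case (b) cannot be omitted.
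\end{rmk}

\section{The Chern--Simons potential of a family}

The Kuranishi space of a bundle on a Calabi--Yau threefold is the critical locus of a restriction of the holomorphic Chern--Simons functional \cite{dt}, \cite{js}. We need a version with holomorphic parameters, and we give the construction in full.

By \cite[Proposition 9.5]{v}, there is a smooth trivialization $\sX\cong X\times S$ in which every $\{m\}\times S$ is a complex submanifold. A local holomorphic function on $\sX$ then becomes a smooth function on $X\times S$ that is holomorphic in $s$. Since $h^{3,0}(X_s)$ is constant, $\sX$ has a relative holomorphic volume form. It gives closed $3$-forms $\Omega_s$ on $X$ that depend holomorphically on $s$.

Let $\sW$ be a vector bundle on $\sX$. Choose a finite open cover $\{U_i\}$ of $X$, holomorphic frames of $\sW$ on the sets $U_i\times S$, and a partition of unity $\rho_i$ on $X$. The $i$-th frame defines a flat connection $d_i$ and an identification $\tau_i:W_0\to W_s$ over $U_i$. For small $s$, the map $\sum\rho_i\tau_i$ is an isomorphism of smooth bundles. We use it to transport the connection $\sum\rho_id_i$ on $W_s$ to $W_0$. This gives connections $\nabla_s$ on a fixed smooth bundle, holomorphic in $s$, such that the $(0,1)$-part of $\nabla_s$ on $X_s$ defines $W_s$.

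Apply this to $\sE$ and to $\sF$, and let $\nabla_s$ now denote the direct sum connection on the smooth bundle $V=E\oplus F$. Let $A^j$ be the space of $(0,j)$-forms on $X=X_0$ with values in $\End V$, and let $\db$ be the Dolbeault operator on $A^\bullet$. Every $(0,1)$-form on $X_s$ with values in $\End V$ is the $(0,1)$-part of a unique element of $A^1$. Hence every holomorphic structure on $V$ over $X_s$ is defined by $\nabla_s+a$ for a unique $a\in A^1$.

Let $\Theta(s,a)$ be the curvature of $\nabla_s+a$. The connection defines a holomorphic structure on $X_s$ if and only if $\Omega_s\wedge\Theta(s,a)=0$. Define $\kappa(s,a)\in A^2$ by
$$
\Omega_0\wedge\kappa(s,a)=\big(\Omega_s\wedge\Theta(s,a)\big)^{3,2},
$$
where the type is taken on $X_0$. The projection from $(3,2)$-forms on $X_s$ to $(3,2)$-forms on $X_0$ is an isomorphism for small $s$. Thus
$$
\Omega_s\wedge\Theta(s,a)=J_s\,\kappa(s,a)
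$$
for a smooth family of injective bundle maps $J_s$ with $J_0=\Omega_0\wedge$. The integrability condition is therefore $\kappa(s,a)=0$. We have $\kappa(s,0)=0$ and $\kappa(0,a)=\db a+a\wedge a$.

Choose Hermitian metrics on $E$ and $F$, and a Hermitian metric on $X$ for which $|\Omega_0|$ is constant. Write the Hodge decomposition as
$$
A^j=\sH^j\oplus B^j\oplus N^j,\qquad B^j=\db A^{j-1},\quad N^j=\db^*A^{j+1},
$$
with projections $\pi_\sH$ and $\pi_B$ to the first two summands. Consider the pairing
$$
\langle\alpha,\gamma\rangle=\int_X\Omega_0\wedge\tr(\alpha\wedge\gamma),\qquad\alpha\in A^1,\ \gamma\in A^2.
$$
Since $|\Omega_0|$ is constant, the conjugate linear Hodge star $A^1\to A^2$, which turns this pairing into the $L^2$ product, maps $\sH^1$, $B^1$, $N^1$ onto $\sH^2$, $N^2$, $B^2$ respectively. Consequently the pairing between $\sH^1$ and $\sH^2$ is perfect, and
\begin{equation}\label{orth}
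\langle N^1,\sH^2\oplus N^2\rangle=0,\qquad\langle\sH^1,N^2\rangle=0.
\end{equation}

The Hodge decomposition respects the four blocks of $\End V$. As $E$ and $F$ are stable, non-isomorphic and of the same slope, $\sH^0=\cc\id_E\oplus\,\cc\id_F$. Also $\sH^1=R\oplus P\oplus Q$, where
$$
R=\Ext^1(E,E)\oplus\Ext^1(F,F),\qquad P=\Ext^1(E,F),\qquad Q=\Ext^1(F,E).
$$
We write $h=(z,x,y)$ accordingly. Conjugation by $\id_E+\lambda\id_F$ gives the action of $\cc^*$ considered in Section 2.

Fix $k\geq8$, and complete $A^j$ and its summands in the Sobolev norm $L^2_{k+1-j}$, keeping the notation. Then $\kappa:S\times A^1\to A^2$ is holomorphic, and $\db:N^1\to B^2$ is an isomorphism. By the implicit function theorem, for $s\in S$ and small $h\in\sH^1$ there is a unique small $a(s,h)\in h+N^1$ with
$$
\pi_B\,\kappa(s,a(s,h))=0.
$$
We let $h$ range over a product of balls in $R$, $P$ and $Q$. The map $a$ is holomorphic. By uniqueness it is $S^1$-equivariant and $a(s,0)=0$.

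\begin{defn}
The \emph{potential} of $\sE\oplus\sF$ is the function
$$
f(s,h)=\int_X\Omega_s\wedge\tr\Big(\frac12\,a\wedge\nabla_sa+\frac13\,a\wedge a\wedge a\Big),\qquad a=a(s,h).
$$
\end{defn}

It is holomorphic and $S^1$-invariant. Since $d\Omega_s=0$ and $\Omega_s\wedge\Theta(s,0)=0$, the derivative of the integral with respect to $a$ in a direction $\alpha\in A^1$ is
$$
\int_X\Omega_s\wedge\tr\big(\alpha\wedge\Theta(s,a)\big)=\langle\alpha,\kappa(s,a)\rangle.
$$
Together with (\ref{orth}), this gives
\begin{equation}\label{df}
df_s(h)(h')=\big\langle h',\pi_\sH\,\kappa(s,a(s,h))\big\rangle.
\end{equation}
In particular $f_s(0)=0$ and $df_s(0)=0$.

For $u\in A^0$, let $\db_su\in A^1$ be the form with the same $(0,1)$-part on $X_s$ as $\nabla_su$. The operators $\db_s$ depend smoothly on $s$, preserve the blocks and kill $\sH^0$, and $\db_0=\db$. We will use the following observation several times.

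\begin{lemma}\label{small}
Let $s$ be small, and let $\nu:\End V\to\Lambda^{0,1}\otimes\End V$ be a continuous bundle map of sufficiently small supremum norm. If $u\in N^0$ and $\db_su+\nu(u)\in\ker\db^*$, then $u=0$.
\end{lemma}

\begin{proof}
Taking the $L^2$ product with $\db u$ gives
$$
\|\db u\|_{L^2}\leq\|(\db_s-\db)u\|_{L^2}+\|\nu(u)\|_{L^2}\leq\varepsilon\|u\|_{L^2_1},
$$
where $\varepsilon$ tends to zero with $s$ and $\nu$. On $N^0$ we have $\|u\|_{L^2_1}\leq c\|\db u\|_{L^2}$ for a fixed constant $c$.
\end{proof}

\begin{prop}\label{chart}
For small $(s,h)$ the following hold.
\begin{enumerate}
\item The point $h$ is critical for $f_s$ if and only if $\kappa(s,a(s,h))=0$. In this case $a(s,h)$ is smooth and defines a holomorphic bundle $V_{s,h}$ on $X_s$. We have $V_{s,0}=E_s\oplus F_s$.
\item A sequence of bundles on fibres $X_{s_n}$ converges to $E\oplus F$ if and only if, for large $n$, its terms are isomorphic to bundles $V_{s_n,h_n}$ with $(s_n,h_n)\to0$.
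\item $V_{s,h}\cong V_{s,h'}$ if and only if $h'=\lambda\cdot h$ for some $\lambda\in\cc^*$.
\item If $x=0$, the smooth subbundle $E\subset V$ is holomorphic in $V_{s,h}$. If $y=0$, the same holds for $F$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By (\ref{df}), $h$ is critical if and only if $\kappa=\kappa(s,a(s,h))$ lies in $N^2$. The operator
\begin{equation}\label{bianchi}
\gamma\longmapsto(\nabla_s+a)(J_s\gamma),\qquad\gamma\in N^2,
\end{equation}
equals $-\Omega_0\wedge\db\gamma$ when $(s,a)=0$, and this is bounded below as a map from $L^2_1$ to $L^2$. Hence (\ref{bianchi}) is injective for small $(s,a)$. The Bianchi identity and $d\Omega_s=0$ give $(\nabla_s+a)(J_s\kappa)=0$. So $\kappa\in N^2$ implies $\kappa=0$. The equations $\db^*a=0$ and $\kappa(s,a)=0$ form a semilinear system with injective symbol, so $a$ is smooth.

(2) We can repeat the construction of $a(s,h)$ with any larger Sobolev index. On a smaller neighbourhood it gives the same map, by uniqueness. Thus $a(s_n,h_n)\to0$ in $C^\infty$ when $(s_n,h_n)\to0$. Conversely, suppose that $\kappa(s_n,a_n)=0$ and $(s_n,a_n)\to0$. A gauge transformation $g$ changes $a$ into $gag^{-1}-(\db_sg)g^{-1}$, and $\db:N^0\to B^1$ is an isomorphism. By the implicit function theorem, after gauge transformations tending to the identity we may assume that $\db^*a_n=0$. Then $a_n=a(s_n,\pi_\sH a_n)$ by uniqueness.

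(3) Put $a=a(s,h)$ and $a'=a(s,h')$. An isomorphism $g$ satisfies $\db_sg+a'g-ga=0$. Write $g=g_0+u$ with $g_0\in\sH^0$ and $u\in N^0$. Multiplication by $g_0$ rescales the blocks, so $a'g_0-g_0a\in\ker\db^*$. Lemma \ref{small}, with $\nu(u)=a'u-ua$, gives $u=0$. Hence $a'=g_0ag_0^{-1}$, and we take harmonic parts. Conversely, the identity $a(s,\lambda\cdot h)=\lambda\cdot a(s,h)$ holds for $|\lambda|=1$. It therefore holds on the connected annulus of those $\lambda$ for which the left side is defined.

(4) The $\Hom(E,F)$-block of $a(s,h)$ has weight one. Each monomial in its Taylor series thus involves $x$, and the block vanishes when $x=0$. The other case is symmetric.
\end{proof}

We next compute the cohomology of the deformed bundles. The $\Hom(E,F)$-block of $A^\bullet$ is a module over the differential graded Lie algebra formed by the diagonal blocks. Describing jump loci by reducing such a module to a finite complex is the technique of \cite{w} and \cite{bw}; see also \cite{cs}. In our situation the finite complex is a block of the Hessian of $f$.

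\begin{prop}\label{hessian}
Let $(s,h)$ be small, with $h$ critical for $f_s$. There is a surjection
$$
\ker\Hess f_s(h)\longrightarrow H^1(X_s,\End V_{s,h})
$$
whose kernel is the tangent space to the orbit $\cc^*\cdot h$. If $h=(z,0,0)$, so that $V_{s,h}=E_{s,z}\oplus F_{s,z}$, then
$$
\dim\Ext^1(E_{s,z},F_{s,z})=p(0)-\rk\beta(s,z),\qquad
\dim\Ext^1(F_{s,z},E_{s,z})=q(0)-\rk\beta(s,z).
$$
\end{prop}

\begin{proof}
Put $a=a(s,h)$, and let $L:A^1\to A^2$ be the derivative of $\kappa(s,\cdot)$ at $a$. Then $J_sL\alpha=\Omega_s\wedge(\nabla_s+a)\alpha$. Under our identification of $(0,1)$-forms on $X_s$ with $A^1$, the Dolbeault cocycles of $\End V_{s,h}$ are the elements of $\ker L$, and the coboundaries are the forms $\db_su+[a,u]$. Let $K=\ker L\cap\ker\db^*$.

We claim that $\pi_\sH$ maps $K$ isomorphically onto the kernel of the Hessian. Given $h'\in\sH^1$, the derivative $\alpha$ of $a(s,\cdot)$ at $h$ in the direction $h'$ is the unique element of $h'+N^1$ with $\pi_BL\alpha=0$. Differentiating (\ref{df}), we see that $h'$ lies in the kernel of the Hessian if and only if $L\alpha\in N^2$. We have
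$$
(\nabla_s+a)(J_sL\alpha)=-\Omega_s\wedge[\Theta(s,a),\alpha]=0.
$$
Since (\ref{bianchi}) is injective, $L\alpha\in N^2$ is equivalent to $L\alpha=0$. This proves the claim.

The map $u\mapsto\pi_B(\db_su+[a,u])$ from $N^0$ to $B^1$ is a small perturbation of $\db$, so it is an isomorphism. Hence every cocycle is cohomologous to an element of $K$. Suppose that the coboundary of $g_0+u$ lies in $K$, where $g_0\in\sH^0$ and $u\in N^0$. As $[a,g_0]\in\ker\db^*$, Lemma \ref{small} gives $u=0$. So the coboundaries in $K$ are the forms $[a,g_0]$. Their harmonic parts $[h,g_0]$ make up the tangent space to the orbit.

If $h=(z,0,0)$, then $a$ is block diagonal by Proposition \ref{chart}(4). The surjection is then an $S^1$-equivariant isomorphism. The Hessian is the orthogonal sum of a form on $R$ and the form on $P\oplus Q$ given by $\beta(s,z)$. Taking the parts of weight $1$ and $-1$ gives the two formulas.
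\end{proof}

For $z=0$ we obtain
\begin{equation}\label{jump}
p(s)=p(0)-\rk\beta(s,0),\qquad q(s)=q(0)-\rk\beta(s,0).
\end{equation}
In particular $\beta(0,0)=0$.

\section{Stable bundles near the jump locus}

On a fixed manifold, the next proposition is a case of the results of \cite{bs}. We give a direct proof that allows the threefold to vary.

\begin{prop}\label{stable}
Let $(s,h)$ be sufficiently small, with $h=(z,x,y)$ critical for $f_s$. Then $V_{s,h}$ is stable if and only if $x\neq0$ and $y\neq0$.
\end{prop}

\begin{proof}
Let $\mu$ be the common slope of $E$ and $F$. If $x=0$ or $y=0$, then $V_{s,h}$ has a proper subbundle of slope $\mu$ by Proposition \ref{chart}(4), so it is not stable.

Suppose that the converse fails. Then there are critical points $(s_n,h_n)\to0$ with $x_n\neq0$ and $y_n\neq0$ such that $V_n=V_{s_n,h_n}$ has a saturated subsheaf $G_n$ of slope at least $\mu$, with $0<\rk G_n<\rk V$. We pass to subsequences freely, and assume that all $G_n$ have the same rank $r$. Put $L_n=\det G_n$. The inclusion of $G_n$ gives a nonzero map $\sigma_n:L_n\to\bigwedge^rV_n$ whose values are decomposable.

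We first bound the classes $c_1(L_n)$. Since $H^1(X_s,\sO)=H^2(X_s,\sO)=0$ and $S$ is a polydisc, the exponential sequence identifies the Picard groups of $\sX$ and of each $X_s$ with $H^2(X,\zz)$. Choose a line bundle $H$ on $\sX$ such that $\bigwedge^r(E\oplus F)^*\otimes H$ is globally generated on $X$ and has no higher cohomology. For large $n$, the bundle $\bigwedge^rV_n^*\otimes H$ has no higher cohomology either. Its space of sections then has constant dimension and converges to the space of sections on $X$, so it is globally generated. Hence there is a nonzero map $L_n\to H|_{X_{s_n}}$. Its divisor $D_n$ satisfies
$$
D_n\cdot\omega^2\leq c_1(H)\cdot\omega^2-r\mu.
$$
We may represent $\omega$ by K\"ahler forms on the $X_s$ that depend continuously on $s$. The volumes of the $D_n$ are then bounded, and so are the integrals over $D_n$ of any fixed closed $4$-form. Thus the classes $c_1(L_n)$ lie in a finite set. We may assume that $L_n=\sL|_{X_{s_n}}$ for a single line bundle $\sL$ on $\sX$.

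Now the $\sigma_n$ are sections of one smooth bundle, and they are killed by Dolbeault operators that converge in $C^\infty$. Normalize them to have $L^2$ norm one. By elliptic estimates, a subsequence converges in $C^\infty$ to a nonzero holomorphic map $\sigma:\sL|_X\to\bigwedge^r(E\oplus F)$ with decomposable values. The kernel $G$ of wedge product with $\sigma$ is a saturated subsheaf of $E\oplus F$ of rank $r$. It is a subbundle outside codimension two, so $\sigma$ factors through $\det G$. By semistability of $E\oplus F$,
$$
r\mu\leq\deg\sL|_X\leq\deg G\leq r\mu.
$$

We claim that $G=E$ or $G=F$. If $G\cap F\neq0$, then $G\cap F$ has slope at least $\mu$, because $G/(G\cap F)$ embeds in $E$. As $F$ is stable and $G$ is saturated, $G$ contains $F$, and stability of $E$ then gives $G=F$. The case $G\cap E\neq0$ is the same. If both intersections vanish, then the projections of $G$ to $E$ and to $F$ are isomorphisms in codimension one. Since $G$ is reflexive, this would give $E\cong F$. The claim follows, and by symmetry we assume that $G=E$.

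The map $\sL|_X\to\det E$ is a nonzero map between line bundles of the same degree, so it is an isomorphism. Therefore $\sigma$ has no zeros, and neither does $\sigma_n$ for large $n$. So the $G_n$ are subbundles that converge to $E$. Write $G_n$ as the graph of a smooth map $u_n:E\to F$, with $u_n\to0$. Let $a_{11},a_{12},a_{21},a_{22}$ be the blocks of $a(s_n,h_n)$, where $a_{21}$ takes values in $\Hom(E,F)$. The graph is holomorphic if and only if
$$
\db_{s_n}u_n+a_{22}u_n-u_na_{11}-u_na_{12}u_n=-a_{21}.
$$
The right side lies in $\ker\db^*$, and $u_n\in N^0$ because $\sH^0$ is diagonal. Lemma \ref{small} gives $u_n=0$ for large $n$. Then $a_{21}=0$, and its harmonic part $x_n$ vanishes. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By (\ref{jump}), the holomorphic map $s\mapsto\beta(s,0)$ vanishes at $0$ but not identically. Choose a disc $\Delta\subset S$ through $0$ on which it is not identically zero, and apply Theorem \ref{bif} to the restriction of the potential. We obtain critical points $(s_n,h_n)\to0$, which we may take to be all of type (a) or all of type (b).

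In the first case, the bundles $V_{s_n,h_n}$ converge to $E\oplus F$ by Proposition \ref{chart}(2), and they are stable by Proposition \ref{stable}. This is (1).

In the second case, put $E'_n=E_{s_n,z_n}$ and $F'_n=F_{s_n,z_n}$. They converge to $E$ and $F$. Since $z_n\neq0$, their sum is not isomorphic to $E_{s_n}\oplus F_{s_n}$, by Proposition \ref{chart}(3). Both extension groups are nonzero by Proposition \ref{hessian}. This is (2). If $E$ and $F$ are rigid, then $R=0$, and there are no points of type (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{criterion}]
If $p(0)q(0)\neq0$, then the extensions jump at $0$ by (\ref{jump}), and Theorem \ref{thm1} applies. If $p(0)q(0)=0$, then $P=0$ or $Q=0$. By Propositions \ref{chart}(2) and \ref{stable}, no sequence of stable bundles converges to $E\oplus F$.
\end{proof}

For the rest of this section $E$ and $F$ are rigid. Then (\ref{Phi}) reads $f(s,x,y)=\Phi(s,x\otimes y)$, and we write $\beta(s)=d\Phi_s(0)$. By Propositions \ref{chart} and \ref{stable}, the isomorphism classes of stable bundles $V_{s,h}$ correspond bijectively to the small critical points $Z=x\otimes y$ of $\Phi_s$ on the manifold $C\setminus0$.

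\begin{defn}\label{mult}
If $Z$ is an isolated critical point, the \emph{multiplicity} of the corresponding stable bundle is the Milnor number of $\Phi_s|_{C\setminus0}$ at $Z$.
\end{defn}

By Proposition \ref{hessian}, the corank of the Hessian of $\Phi_s|_{C\setminus0}$ at $Z$ is $\dim H^1(X_s,\End V_{s,h})$. Hence the multiplicity is one if and only if $V_{s,h}$ is rigid.

\begin{proof}[Proof of Theorem \ref{thm2}]
Write $p=p(0)$ and $q=q(0)$. The conormal space to $C$ at $x\otimes y\neq0$ is $x^\perp\otimes y^\perp\subset P^*\otimes Q^*$. Let
$$
\widehat C\subset(P\otimes Q)\times(P^*\otimes Q^*)
$$
be the closure of the conormal bundle of $C\setminus0$. It is the image of the vector bundle $\sN$ on $\pp(P)\times\pp(Q)$ with fibres $\cc(x\otimes y)\oplus(x^\perp\otimes y^\perp)$. The map $\sN\to\widehat C$ is proper, and it is an isomorphism over $Z\neq0$. Thus $\widehat C$ is an irreducible cone of dimension $pq$, and its multiplicity at the origin is its degree, which is $\int c(\sN)^{-1}$. In the Grothendieck group,
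$$
[\sN]=[\sO(-1,-1)]+\big(p-[\sO(1,0)]\big)\big(q-[\sO(0,1)]\big).
$$
If $u$ and $v$ denote the hyperplane classes, it follows that
$$
c(\sN)^{-1}=\frac{(1+u)^q(1+v)^p}{(1-u-v)(1+u+v)}.
$$
So $\widehat C$ has multiplicity $e(p,q)$ at the origin.

Since $\beta(0)=0$, the formula $\Psi(s,Z,\xi)=(s,\xi-d\Phi_s(Z))$ defines a map of germs at the origin
$$
\Psi:S\times\widehat C\longrightarrow S\times(P^*\otimes Q^*).
$$
Let $\Gamma=\Psi^{-1}(S\times0)$. It is cut out by $pq$ equations, so each of its components has dimension at least $\dim S$. Its points with $Z\neq0$ are the critical points of the functions $\Phi_s|_{C\setminus0}$, that is, the stable bundles. Let $\Gamma'$ be the union of the components of the germ $\Gamma$ that are not contained in $\{Z=0\}$. By Theorem \ref{thm1} and Proposition \ref{chart}(2), $\Gamma'$ is not empty.

The only point of $\Gamma$ with $s=0$ and $Z=0$ is the origin. Hence, if the origin is not isolated in $\Gamma\cap\{s=0\}$, we are in case (1).

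Suppose that it is isolated. Then $\Psi$ is finite, and so is $\Gamma'\to S$. Thus $\Gamma'$ has pure dimension $\dim S$ and maps onto $S$, while the image of $\Gamma'\cap\{Z=0\}$ is a nowhere dense analytic subset. This proves the first assertion of (2).

A suitable representative of $\Psi$ is a branched covering. Its degree $\delta$ is the Samuel multiplicity of the ideal generated by the components of $\Psi$ in the local ring of $S\times\widehat C$. This ideal is contained in the maximal ideal, so $\delta\geq e(p,q)$; see \cite[\S14]{m} for both facts about multiplicities.

Now let $p(s)q(s)=0$. By (\ref{jump}), $\beta(s)$ has rank $\min(p,q)$. Every $\xi$ with $(0,\xi)\in\widehat C$ lies in some $x^\perp\otimes y^\perp$, and so has smaller rank. Therefore the fibre $\Psi^{-1}(s,0)$ lies in the smooth part $\{Z\neq0\}$. The local degree of $\Psi$ at a point of this fibre is the intersection multiplicity of the conormal bundle of $C\setminus0$ with the graph of $d\Phi_s$, which is the Milnor number of $\Phi_s|_{C\setminus0}$. These local degrees add up to $\delta$, and the proof is complete.
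\end{proof}

\section{Applications and questions}

For line bundles, the hypotheses of our theorems can be checked by linear algebra. We illustrate this with a family of examples in which the answer is a single rank condition. The cohomology computation is of the kind used in \cite{aglo2}.

Let $Y_1$ and $Y_2$ be del Pezzo surfaces of degrees $d_1,d_2\geq3$, with canonical bundles $K_1$ and $K_2$. Put $U_i=H^0(Y_i,K_i^{-1})$, a space of dimension $d_i+1$. A smooth anticanonical divisor $X\subset Y_1\times Y_2$ is a Calabi--Yau threefold. Its equation is a tensor $G\in U_1\otimes U_2$, which we regard as a matrix. Let $E$ and $F$ be the pullbacks to $X$ of $K_1^{-1}$ and $K_2^{-1}$, and let $\omega=c_1(E)+c_1(F)$. Both bundles have slope $3d_1d_2$.

\begin{cor}\label{example}
The bundle $E\oplus F$ is a limit of stable bundles on smooth anticanonical divisors of $Y_1\times Y_2$ tending to $X$ if and only if the matrix $G$ does not have maximal rank.
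\end{cor}

\begin{proof}
Consider the exact sequence
$$
0\longrightarrow K_1^2\boxtimes\sO_{Y_2}\xrightarrow{\ G\ }K_1\boxtimes K_2^{-1}\longrightarrow E^{-1}\otimes F\longrightarrow0.
$$
By Kodaira vanishing, Serre duality and the K\"unneth formula, the first two terms have cohomology only in degree two, where the induced map is $G:U_1^*\to U_2$. Hence $\Hom(E,F)=0$ and
$$
\dim\Ext^1(E,F)=d_1+1-\rk G.
$$
Likewise $\dim\Ext^1(F,E)=d_2+1-\rk G$. A general matrix has maximal rank. So Corollary \ref{criterion} applies, with $S$ a neighbourhood of $G$ in $U_1\otimes U_2$.
\end{proof}

Smooth divisors exist in every rank $r$ with $3\leq r\leq\min(d_1,d_2)+1$. To see this, choose a subspace $U'\subset U_1$ of dimension $r$ without base points. A general element of $U'\otimes U_2$ has rank $r$, and its divisor is smooth by Bertini's theorem.

For instance, on a bicubic $X\subset\pp^2\times\pp^2$, the bundle $\sO(3,0)\oplus\sO(0,3)$ is a limit of stable bundles exactly when the $10\times10$ matrix of coefficients of $X$ is singular. Suppose that this matrix has corank four. By Theorem \ref{thm2}, either $X$ carries infinitely many stable bundles converging to the sum, or a general nearby bicubic carries at least $284$, counted with multiplicity. We have not determined which of the two occurs.

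In \cite{aglo1} and \cite{aglo2}, a nonsplit extension of two line bundles is used to confine the complex structure of $X$ to a jump locus. The proof of Theorem \ref{thm2} shows what else is present when the two slopes agree. Through the split bundle there passes a family $\Gamma'$ of pairs, each consisting of a threefold and a bundle, whose general bundle is stable. If $S$ is the Kuranishi space of $X$, this family has dimension at least $h^{2,1}(X)$, however large the codimension of the jump locus is.

We end with two questions. First, Theorem \ref{bif} uses only an invariant potential that depends holomorphically on a parameter. We therefore expect Theorems \ref{thm1} and \ref{thm2} to hold for two Bridgeland stable objects of the same phase in a family of three-dimensional Calabi--Yau categories. This would require analogues of Propositions \ref{chart}, \ref{hessian} and \ref{stable}, which we have proved only for vector bundles. Second, for a sum of three or more rigid bundles, Theorem \ref{thm1} merges any two summands whose extensions jump. Under what condition on the jump loci is the whole sum a limit of stable bundles?

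\begin{thebibliography}{DHOST}

\bibitem[A]{a} N. A'Campo, \textsl{Le nombre de Lefschetz d'une monodromie.} Indag. Math. 35 (1973), 113--118.

\bibitem[AC]{ac} B. Andreas, G. Curio, \textsl{Deformations of bundles and the standard model.} Phys. Lett. B 655 (2007), 290--293.

\bibitem[AGLO1]{aglo1} L. B. Anderson, J. Gray, A. Lukas, B. Ovrut, \textsl{The Atiyah class and complex structure stabilization in heterotic Calabi--Yau compactifications.} arXiv:1107.5076.

\bibitem[AGLO2]{aglo2} L. B. Anderson, J. Gray, A. Lukas, B. Ovrut, \textsl{Vacuum varieties, holomorphic bundles and complex structure stabilization in heterotic theories.} arXiv:1304.2704.

\bibitem[BC]{bc} A. Bottini, R. Carini, \textsl{Semi-rigid stable sheaves: a criterion and examples.} arXiv:2603.09477.

\bibitem[BS]{bs} N. Buchdahl, G. Schumacher, \textsl{Polystability and the Hitchin--Kobayashi correspondence.} arXiv:2002.03548.

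\bibitem[BW]{bw} N. Budur, B. Wang, \textsl{Cohomology jump loci of differential graded Lie algebras.} Compos. Math. 151 (2015), 1499--1528.

\bibitem[CS]{cs} K. Chan, Y.-H. Suen, \textsl{On the jumping phenomenon of $\dim_{\cc}H^q(\sX_t,\sE_t)$.} arXiv:1601.06472.

\bibitem[D]{d} A. Dimca, \textsl{Sheaves in topology.} Universitext, Springer, Berlin, 2004.

\bibitem[DHOST]{dhost} J. Draisma, E. Horobe\c t, G. Ottaviani, B. Sturmfels, R. R. Thomas, \textsl{The Euclidean distance degree of an algebraic variety.} Found. Comput. Math. 16 (2016), 99--149.

\bibitem[DT]{dt} S. K. Donaldson, R. P. Thomas, \textsl{Gauge theory in higher dimensions.} In: The geometric universe, Oxford Univ. Press, 1998, 31--47.

\bibitem[FK]{fk} C. Frohman, E. Klassen, \textsl{Deforming representations of knot groups in $SU(2)$.} Comment. Math. Helv. 66 (1991), 340--361.

\bibitem[GLN]{gln} R. Gim\'enez Conejero, L\^e D\~ung Tr\'ang, J. J. Nu\~no-Ballesteros, \textsl{Thom condition and monodromy.} arXiv:2104.05385.

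\bibitem[H]{h} D. Huybrechts, \textsl{The tangent bundle of a Calabi--Yau manifold -- deformations and restriction to rational curves.} Comm. Math. Phys. 171 (1995), 139--158.

\bibitem[HPS]{hps} M. Heusener, J. Porti, E. Su\'arez Peir\'o, \textsl{Deformations of reducible representations of 3-manifold groups into $SL_2(\cc)$.} J. Reine Angew. Math. 530 (2001), 191--227.

\bibitem[JS]{js} D. Joyce, Y. Song, \textsl{A theory of generalized Donaldson--Thomas invariants.} Mem. Amer. Math. Soc. 217 (2012), no. 1020.

\bibitem[L]{le} L\^e D\~ung Tr\'ang, \textsl{Une application d'un th\'eor\`eme d'A'Campo \`a l'\'equisingularit\'e.} Indag. Math. 35 (1973), 403--409.

\bibitem[LY]{ly} J. Li, S.-T. Yau, \textsl{The existence of supersymmetric string theory with torsion.} J. Differential Geom. 70 (2005), 143--181.

\bibitem[M]{m} H. Matsumura, \textsl{Commutative ring theory.} Cambridge Univ. Press, 1986.

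\bibitem[T]{t} R. P. Thomas, \textsl{An obstructed bundle on a Calabi--Yau 3-fold.} arXiv:math/9903034.

\bibitem[V]{v} C. Voisin, \textsl{Hodge theory and complex algebraic geometry I.} Cambridge Univ. Press, 2002.

\bibitem[W]{w} B. Wang, \textsl{Cohomology jump loci of compact K\"ahler manifolds.} arXiv preprint, March 2013.

\bibitem[Wi]{wi} E. Witten, \textsl{New issues in manifolds of $SU(3)$ holonomy.} Nuclear Phys. B 268 (1986), 79--112.

\bibitem[WY]{wy} B. Wu, S.-T. Yau, \textsl{A construction of stable bundles and reflexive sheaves on Calabi--Yau threefolds.} arXiv:1405.5676.

\end{thebibliography}

\end{document}
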